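\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[Fusion rules of free orthogonal quantum groups]{A direct proof of the fusion rules for free orthogonal quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove by elementary linear algebra Banica's theorem that the quantum groups $A_o(F)$ have the fusion rules of $SU(2)$. Irreducibility comes from explicit linear forms on the coefficient algebra. The proof needs no duality theorem, no Temperley-Lieb algebra and no dimension count.
\end{abstract}

\maketitle

We work with the compact matrix quantum groups $(G,u)$ of Woronowicz \cite{wo1}. Thus $G$ is a unital $C^*$-algebra, the entries of $u$ generate a dense $*$-subalgebra $G_s$, the matrices $u$ and $\bar u=(u_{ij}^*)$ are invertible, and $\delta(u_{ij})=\sum_ku_{ik}\otimes u_{kj}$ defines a comultiplication. Representations are invertible matrices $r$ over $G_s$ obeying the same formula as $u$, and $r$ is called self-adjoint if it is equivalent to $\bar r$.

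\medskip

{\bf The algebras $A_o(F)$.} Fix $n\geq2$ and $F\in GL(n)$ with $F\bar F=c\in\mathbb R$. Following Van Daele and Wang \cite{vwa}, let $A_o(F)$ be the universal $C^*$-algebra of a unitary $n\times n$ matrix $u$ satisfying $u=F\bar uF^{-1}$. The pair $(A_o(F),u)$ is a compact matrix quantum group, whose representations were found by Banica \cite{ban}:

\begin{theorem}
Up to equivalence, the irreducible representations of $A_o(F)$ form a sequence $r_0=1,\ r_1=u,\ r_2,\ldots$ Each of them is self-adjoint, and for all $k,s\geq0$,
\begin{equation}\label{cg}
r_k\otimes r_s=r_{|k-s|}+r_{|k-s|+2}+\ldots+r_{k+s}.
\end{equation}
\end{theorem}

The hypothesis $n\geq2$, announced in the abstract of \cite{ban}, is necessary, since $n=1$ gives $C(\mathbb Z_2)$.

\medskip

{\bf Earlier proofs.} Banica describes the intertwiners between the tensor powers of $u$ by Tannaka-Krein duality \cite{wo2}. He then shows that the commutant of $u^{\otimes k}$ is a quotient of a Temperley-Lieb algebra, bounds its dimension by a Catalan number, and compares with $SU(2)$. The treatment in \cite{ntu} also goes through duality and the Temperley-Lieb category. For $F=1$, Freslon and Weber \cite{fwe} start from duality and replace the count by a calculus of projective partitions. Bichon \cite{bic} proves a more general result, by transporting the representation theory of $SL_q(2)$ along a Hopf bigalois extension, which he shows to be nonzero by the diamond lemma.

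\medskip

{\bf The present proof.} We do not compute the intertwiners between the tensor powers of $u$. Instead, we write down $r_k$ on an explicit space $H_k$, and for every subspace $K\subset H_k$ we exhibit a linear form which, applied to the entries of $r_k$, gives the projection onto $K$. Irreducibility is then immediate, and the fusion rules follow by evaluating one map on one vector.

Several ingredients are known. The spaces $H_k$ are the ranges of the Jones-Wenzl projections, and are the usual models for the $r_k$, see \cite{bco}. The vector $E$ and the rule in Lemma 1 are those of \cite{ban}, and $K$ will be used in the way lowest weight vectors are used for Temperley-Lieb modules. The correspondence between linear forms and commuting families of operators underlies Tannaka-Krein duality, and is explicit in Malacarne's proof of it \cite{mal}, which is the work closest to ours. Lemma 2 is a standard fact, reproved for completeness. What seems to be new is the direct construction in Proposition 1, which makes the duality theorem and the study of the intertwiner algebras unnecessary.

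\medskip

{\bf Notation.} Let $\mathcal A$ be the universal $*$-algebra with the same presentation as $A_o(F)$. Put $H=\mathbb C^n$, and view $E=\sum F_{ji}e_i\otimes e_j$ as a map $\mathbb C\to H^{\otimes2}$.

Since $F\bar F$ is scalar, $\bar u=F^{-1}uF$ defines an involution on the free algebra $\mathbb C\langle u_{ij}\rangle$, for which $u^*=c^{-1}F^tu^tF^*$. As $F^*F^t=c$, the relations $uu^*=u^*u=1$ become $uF^tu^t=F^t$ and $u^tF^*u=F^*$. So $\mathcal A$ is the quotient of $\mathbb C\langle u_{ij}\rangle$ by the relations
$$u^{\otimes2}E=E,\qquad E^*u^{\otimes2}=E^*.$$
Here $u^{\otimes m}$ is the matrix with entries $u_{i_1j_1}\ldots u_{i_mj_m}$.

A map $V=Id^{\otimes p}\otimes E\otimes Id^{\otimes q}:H^{\otimes m}\to H^{\otimes m+2}$ will be called an \emph{insertion}, and its adjoint a \emph{contraction}. Multiplying the above relations by monomials on both sides, we see that the ideal defining $\mathcal A$ is the linear span of the entries of the matrices
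\begin{equation}\label{rel}
u^{\otimes m+2}V-Vu^{\otimes m},\qquad V^*u^{\otimes m+2}-u^{\otimes m}V^*,
\end{equation}
where $V$ runs over all insertions.

Until the end of Lemma 2 we work with matrices over $\mathcal A$, and linear forms on $\mathcal A$ are applied to them entrywise. A subspace $L$ is invariant under $v$ if $vL\subset L\otimes\mathcal A$. It is then stable under $\varphi(v)$, for any linear form $\varphi$. If $v,w$ are unitary and $T$ is a scalar matrix with $Tv=wT$, then $T^*w=vT^*$, so $T^*T$ commutes with $v$. Thus $\ker T$ carries a direct summand of $v$. If $T$ is onto, its polar part identifies the complementary summand with $w$. Equalities such as \eqref{cg} are understood up to unitary equivalence.

We now define
$$H_k=\{x\in H^{\otimes k}\mid x\text{ is killed by all contractions}\},$$
so that $H_0=\mathbb C$ and $H_1=H$. This space is the kernel of the intertwiner $\sum VV^*$, the sum being over the insertions with target $H^{\otimes k}$. It therefore carries a direct summand of $u^{\otimes k}$, which we call $r_k$.

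The complex bilinear form $E^*(x\otimes y)$ is nondegenerate and $n\geq2$, so we can fix $\xi,\eta\in H$ with
$$E^*(\xi\otimes\xi)=0,\qquad E^*(\xi\otimes\eta)=1.$$
In particular $H_k$ contains the nonzero vector $\xi^{\otimes k}$.

\begin{lemma}
If $V,W$ are insertions with the same target, then $V^*W$ is either a scalar, or a contraction followed by an insertion.
\end{lemma}

\begin{proof}
Compare the two tensor factors created by $W$ with the two removed by $V^*$. If these pairs coincide, then $V^*W=||E||^2$. If they share one factor, then $V^*W=c$, by the identity $(E^*\otimes Id)(Id\otimes E)=F\bar F=c$ or its adjoint. If they are disjoint, the contraction can be performed first.
\end{proof}

Here is the main step:

\begin{proposition}
For any subspace $K\subset H_k$ there is a linear form $\varphi$ on $\mathcal A$ such that $\varphi(r_k)$ is the orthogonal projection onto $K$, and $\varphi(r_m)=0$ for $m\neq k$.
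\end{proposition}

\begin{proof}
Let $\bigoplus_mK_m\subset\bigoplus_mH^{\otimes m}$ be the span of the vectors $W_1\ldots W_px$, where $x\in K$, $p\geq0$ and the $W_i$ are insertions. This space is stable under insertions. It is also stable under contractions, by induction on $p$: contractions kill $K$, and Lemma 1 gives the inductive step. Hence the orthogonal projections $P_m$ onto $K_m$ satisfy, for every insertion $V$,
$$P_{m+2}V=VP_m,\qquad V^*P_{m+2}=P_mV^*.$$

The entries of the matrices $u^{\otimes m}$, $m\geq0$, form a basis of the free algebra, so we can define a linear form on it by $\varphi(u^{\otimes m})=P_m$. The last two identities say that $\varphi$ kills the matrices \eqref{rel}. So $\varphi$ descends to $\mathcal A$.

Finally, $K_m=0$ for $m<k$, and $K_k=K$. For $m>k$ the space $K_m$ lies in the sum of the ranges of the insertions, which is $H_m^\perp$.
\end{proof}

\begin{corollary}
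The $r_k$ are irreducible and pairwise inequivalent.
\end{corollary}

\begin{proof}
An invariant subspace of $H_k$ is stable under every orthogonal projection of $H_k$, so it is $0$ or $H_k$. For $K=H_k$ we get $\varphi(r_k)=1$ and $\varphi(r_m)=0$, so $r_k$ is not equivalent to $r_m$ for $m\neq k$.
\end{proof}

We turn to the tensor products:

\begin{proposition}
The $r_k$ satisfy \eqref{cg}, and their entries span $\mathcal A$.
\end{proposition}

\begin{proof}
For $k\geq1$, contracting the last two factors gives an intertwiner
$$D:H_k\otimes H\to H_{k-1},$$
whose kernel is $H_{k+1}$ by definition. We have $D(\xi^{\otimes k}\otimes\eta)=\xi^{\otimes k-1}\neq0$, so $D$ is onto, $r_{k-1}$ being irreducible. Therefore
\begin{equation}\label{rec}
r_k\otimes u=r_{k-1}+r_{k+1}.
\end{equation}

The rest is formal. By \eqref{rec} each $u^{\otimes m}$ is a sum of copies of the $r_j$, whose entries thus span $\mathcal A$. By Schur's lemma the summand $r_k\otimes r_s$ of $u^{\otimes k+s}$ is also such a sum, with uniquely determined multiplicities. By \eqref{rec} again, both sides of \eqref{cg} satisfy the recursion $X_s\otimes u=X_{s-1}+X_{s+1}$ for $s\geq1$. They agree for $s=0,1$, hence for all $s$.
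\end{proof}

It remains to check self-adjointness, and to see that nothing is lost in passing from $\mathcal A$ to $A_o(F)$. The second point is a general fact: a Hopf $*$-algebra spanned by the coefficients of its finite dimensional unitary representations embeds into its enveloping $C^*$-algebra \cite[Theorem 4.4]{dko}. In our case the usual argument, by orthogonality relations, is short enough to be given in full, and it settles the first point as well.

\begin{lemma}
Each $r_k$ is self-adjoint, and the map $\mathcal A\to A_o(F)$ is injective.
\end{lemma}

\begin{proof}
Let $h$ be the form of Proposition 1 for $K=H_0$, so that $h(1)=1$ and $h(r_m)=0$ for $m\geq1$. Write $v=r_k$ in an orthonormal basis $(f_a)$ of $H_k$. By \eqref{cg} we have $h(v\otimes r_s)=0$ for $s\neq k$, while $h(v\otimes v)$ is the projection onto the unique copy of $r_0$ in $v\otimes v$. Let $\sum\bar S_{ab}f_a\otimes f_b$ be a unit vector spanning this copy. In terms of the matrix $S$, we have
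$$v^tSv=S,\qquad h(v_{ai}v_{bj})=\bar S_{ab}S_{ij}.$$

The first identity gives $v^tS=Sv^*$, and by taking adjoints, $S^*\bar v=vS^*$. So the range of $S^*\neq0$ is invariant under $v$. It follows that $S$ is invertible and that $v$ is self-adjoint. In particular $h(v_{ai}^*y)=0$ for any entry $y$ of $r_s$ with $s\neq k$. Moreover $v^*=S^{-1}v^tS$, whence
$$h(v_{ai}^*v_{bj})=\sum_{p,q}(S^{-1})_{ip}\,h(v_{qp}v_{bj})\,S_{qa}=\delta_{ij}(S^*S)_{ba}.$$
Since $S^*S$ is positive definite and the entries of the $r_k$ span $\mathcal A$, we conclude that $h(x^*y)$ is an inner product on $\mathcal A$.

For this inner product, left multiplication is a faithful $*$-representation of $\mathcal A$. It acts by bounded operators, because $\sum_i||u_{ij}x||^2=||x||^2$, and so it factors through $A_o(F)$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
By Lemma 2 we have $\mathcal A=A_o(F)_s$. The $r_k$, being summands of the $u^{\otimes k}$, are representations of $A_o(F)$. They are irreducible and inequivalent by Corollary 1, self-adjoint by Lemma 2, and satisfy \eqref{cg} by Proposition 2. The coefficients of pairwise inequivalent irreducible representations are always linearly independent (\cite{wo1}, or \cite[Theorem 2.1]{dko}). Those of the $r_k$ already span $\mathcal A$, so the list is complete.
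\end{proof}

{\bf Remarks.} (1) The linear independence just quoted is the only general result on quantum groups used in the proof, and it serves only to show that the list is complete.

(2) The assumption $n\geq2$ enters only through the existence of $\xi$.

\medskip

We end with the converse, which is also due to Banica \cite{ban}, and its standard deduction from Theorem 1:

\begin{theorem}
Suppose that the irreducible representations of a compact quantum group $G$ form a sequence $w_0=1,w_1,w_2,\ldots$ of self-adjoint representations obeying \eqref{cg}. Then $G_{red}$ is similar to $A_o(F)_{red}$ for some $F$.
\end{theorem}

\begin{proof}
We may take $w=w_1$ unitary. Its dimension is at least $2$, as $w\otimes w=1+w_2$. Choose $F$ with $w=F\bar wF^{-1}$. Then $F\bar F$ commutes with $w$, so it is a scalar, which is real because it equals its conjugate $\bar FF$.

Let $\pi:\mathcal A\to G_s$ be the $*$-morphism sending $u$ to $w$. By \eqref{rec} and induction, $\pi(r_k)$ is equivalent to $w_k$. Thus $\pi$ maps the basis of $\mathcal A$ formed by the entries of the $r_k$ to a basis of $G_s$, and it preserves the Haar functionals. It therefore extends to an isomorphism of the reduced algebras.
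\end{proof}

\end{document}
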